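# AN EMBEDDING OF THE NONSTANDARD $q$-DEFORMED ALGEBRA $U'_q({\rm so}_n)$ INTO A LOCALIZATION OF $U_q({\rm so}_n)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $n$ and every nonzero complex $q$ with $q^2\ne1$, we construct a homomorphism $\psi_n$ from the nonstandard algebra $U'_q({\rm so}_n)$ to an Ore localization $\hat U_q({\rm so}_n)$ of the Drinfeld–Jimbo algebra. Homomorphisms of this kind were known for $n=3,4$. The inverted elements are Cartan elements and Casimir elements of the subalgebras $U_q({\rm so}_{n-2}),U_q({\rm so}_{n-4}),\dots$. If $q$ is not a root of unity, then $\psi_n$ is injective, and composition with $\psi_n$ gives all irreducible representations of the classical type. For even $n$, twisted representations with half-integral weights split into irreducible representations of the nonclassical type, and all of these arise. For odd $n$ they are obtained by restriction from $n+1$. Tensor products of representations are defined by means of $\psi_n$ and decomposed.

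## I. INTRODUCTION

The enveloping algebra of ${\rm so}_n$ has two different $q$-deformations. One is the Drinfeld–Jimbo Hopf algebra $U_q({\rm so}_n)$. The other is the algebra $U'_q({\rm so}_n)$ of Gavrilik and Klimyk [3], with generators $I_1,\dots,I_{n-1}$ and relations
$$
\begin{aligned}
I_iI_j&=I_jI_i, &&|i-j|>1,\\
I_i^2I_j-(q+q^{-1})I_iI_jI_i+I_jI_i^2&=-I_j, &&|i-j|=1.
\end{aligned}\tag{1}
$$
The second algebra is a coideal subalgebra of $U_q({\rm sl}_n)$ [4, 5]. Besides deformations of the representations of ${\rm so}_n$, it has irreducible finite dimensional representations with no classical limit. The classification is due to Iorgov and Klimyk [6]; Wenzl [7] recovered it by means of Verma modules.

Havlíček, Klimyk and Pošta [1] explained the nonclassical representations for $n=3$. They mapped $U'_q({\rm so}_3)$ to the algebra $\hat U_q({\rm sl}_2)$ in which the elements $q^{H+s}+q^{-H-s}$, $s\in\mathbf Z$, are inverted. In [2] they treated $n=4$, using a target that also contains roots of polynomial equations over the center. The relation of $U'_q({\rm so}_n)$ to Drinfeld–Jimbo algebras heads the list of problems in [2]. We know of no homomorphism of this kind for $n\ge5$.

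We construct such a homomorphism for all $n$ (Theorem 1). Its target is an Ore localization of $U_q({\rm so}_n)$, with no algebraic extension and no completion. For $n\le4$ only the Cartan denominators of [1] occur, so the roots adjoined in [2] are unnecessary. The construction is a finite recursion from $n-2$ to $n$, and it is valid also at roots of unity. Theorem 2 extends to all $n$ the description of finite dimensional representations given in [1, 2].

The proof quantizes a piece of linear algebra. A generic orthogonal transformation is a product of $n$ reflections, and the Gram matrix of the reflection vectors is encoded in its Wall form [8]. Such Gram matrices are the Stokes matrices that give the commutative limit of $U'_q({\rm so}_n)$; see [9] for their Poisson structure. We factor the $L$-operator of $U_q({\rm so}_n)$ into $n$ quantum reflections, and the Gram coefficients then satisfy (1).

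Several tools come from earlier work. Our relations between reflection vectors are of the kind found in braided products of quantum vector spaces [10]. Actions of $U'_q({\rm so}_m)$ commuting with $U_q({\rm so}_n)$ appear in [11]. Induced modules with imaginary highest weights are used for quantum spheres in [12]. Computing intertwiners by their leading parts is the method of [13].

Two questions are left open: whether the Casimir denominators can be avoided for $n\ge5$, and whether $\psi_n$ is injective at roots of unity.

In Sections II–V, $q$ is an indeterminate, which may be specialized to any nonzero complex number with $q^2\neq1$. In Sections VI and VII, $q$ is a complex number that is not a root of unity.

## II. THE ALGEBRAS $U_q({\rm so}_n)$ AND $\hat U_q({\rm so}_n)$

Put
$$q=v^2,\qquad z=q-q^{-1},\qquad \Lambda=\mathbf C[v^{\pm1},z^{-1}],\qquad \mathbf F=\mathbf C(v),\qquad k=\lfloor n/2\rfloor .$$
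Let $\varepsilon_1,\dots,\varepsilon_k$ be orthonormal. The simple roots of ${\rm so}_n$ are the $\varepsilon_{j+1}-\varepsilon_j$, together with $\varepsilon_1+\varepsilon_2$ for even $n\ge4$ and $\varepsilon_1$ for odd $n\ge3$. Thus $\rho_j=j-1$ for even $n$ and $\rho_j=j-\frac12$ for odd $n$.

Let $U_n$ be the $\Lambda$-subalgebra of the Drinfeld–Jimbo algebra over $\mathbf F$ generated by $E_\alpha,F_\alpha$ ($\alpha$ simple) and $K_j^{\pm1}=q^{\pm H_j}$. Here $K_jE_\alpha K_j^{-1}=q^{(\alpha,\varepsilon_j)}E_\alpha$ and $q_\alpha=q^{(\alpha,\alpha)/2}$. We have $U_0=U_1=\Lambda$, $U_2=\Lambda[K_1^{\pm1}]$ and $U_{n-2}\subset U_n$. We use the following standard facts [14–16].

(a) $U_n$ has a Poincaré–Birkhoff–Witt (PBW) basis over $\Lambda$, which can be adapted to a Levi subalgebra. Its specializations $U_q({\rm so}_n)=\mathbf C\otimes_\Lambda U_n$ have no zero divisors.

(b) Call a finite dimensional module over $\mathbf F\otimes U_n$ a *test module* if the $K_j$ are diagonalizable on it with eigenvalues in $q^{\mathbf Z/2}$. Test modules are completely reducible and separate the elements of $U_n$.

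(c) If $K_j$ acts on a highest weight vector by $\kappa_j$, call $x_j=\kappa_jq^{\rho_j}$ its *parameters*. Every symmetric polynomial over $\Lambda$ in the $x_j^2+x_j^{-2}$ is the eigenvalue function of a central element of $U_n$. These elements are combinations of quantum traces over Weyl modules, and such traces are defined over $\Lambda$. Over $\mathbf F$, the function $\prod_j(x_j+x_j^{-1})$ also comes from a central element. We identify central elements with their eigenvalue functions.

For $s\in\mathbf Z$ put
$$
d_{j,s}=q^sK_j+q^{-s}K_j^{-1},\qquad
D_{m,s}=\prod_{j\le m/2}\bigl(x_j^2+x_j^{-2}+q^{2s}+q^{-2s}\bigr)\in{\rm center}(U_m). \tag{2}
$$
Note that $D_{2,s}=d_{1,s}d_{1,-s}$. We define $\hat U_n$ by inverting in $U_n$ all the $d_{j,s}$ and all the $D_{m,s}$ with $m=n-2,n-4,\dots$. For $n\le 4$ only the $d_{j,s}$ are inverted. The auxiliary algebra $\tilde U_n$ is obtained by inverting the $D_{n,s}$ as well. The specialization of $\hat U_n$ is denoted by $\hat U_q({\rm so}_n)$.

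Let $V$ be the vector representation, and put $p=q^{n-2}$, $r=q^{n-1}$. We take the universal $R$-matrix in the form $q^{\sum H_j\otimes H_j}\Theta$, with the $E$'s in the first factor of $\Theta$ and the $F$'s in the second. Evaluating one factor on $V$ gives a matrix over $U_n$. Hence the braidings $c_{V,M}$ and $c_{M,V}$ exist for every $U_n$-module $M$.

Let $\sigma=c_{V,V}$. There are invariant maps $u:\Lambda\to V\otimes V$ and $\beta:V\otimes V\to\Lambda$ with $(\beta\otimes1)(1\otimes u)=1=(1\otimes\beta)(u\otimes1)$ and
$$
\sigma-\sigma^{-1}=z(1-u\beta),\qquad \sigma u=r^{-1}u,\qquad \beta\sigma=r^{-1}\beta,\qquad
\beta u=\delta:=\frac{(q-r^{-1})(1+p)}z \tag{3}
$$
(see [15], Chapter 8).

A prime marks objects belonging to $U_{n-2}$. For $n\ge2$ we have $V=\Lambda e_+\oplus V'\oplus\Lambda e_-$, where $e_\pm$ has weight $\pm\varepsilon_k$. Put $A=e_+\otimes e_-$ and $\bar A=e_-\otimes e_+$. For $n=1$ we normalize $u=(1+q^{-1})e_0\otimes e_0$. For $n\ge2$ we normalize so that
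$$
u=pA+u'+\bar A,\qquad \beta(A)=1,\qquad\beta(\bar A)=p^{-1},\qquad\beta|_{V'\otimes V'}=\beta'. \tag{4}
$$
The triangularity of $\Theta$ and (3) give $\sigma(e_\pm\otimes e_\pm)=q\,e_\pm\otimes e_\pm$ and
$$
\sigma A=q^{-1}\bar A,\qquad
\sigma\bar A=qA+z\bar A-zp^{-1}u,\qquad
\sigma\xi=\sigma'\xi-z\beta'(\xi)\bar A\quad(\xi\in V'\otimes V'). \tag{5}
$$

On $V\otimes M$ put $X=c_{M,V}c_{V,M}$ and $Y=rX$. These are module endomorphisms, natural in $M$. On $V\otimes V\otimes M$ put $Y_1=1\otimes Y_M$ and $Y_2=Y_{V\otimes M}$, so that $Y_2=\sigma Y_1\sigma$.

Let $M$ be a highest weight module with parameters $x$. By Drinfeld's formula [17], on a highest weight subquotient of $V\otimes M$ whose weight is shifted by $\varepsilon$,
$$
Y=qx_j^{\pm2}\quad\text{if }\varepsilon=\pm\varepsilon_j,\qquad Y=1\quad\text{if }\varepsilon=0. \tag{6}
$$

**Proposition 1.** *The algebras $\hat U_n$ and $\tilde U_n$ are left Ore localizations of $U_n$, and test modules separate their elements. If $M$ is a module over one of them, then so is $V\otimes M$. If $M$ is a $\tilde U_n$-module, then $Y+q$ and $Y+q^{-1}$ are invertible on $V\otimes M$.*

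*Proof.* The elements (2) commute with each other. Their eigenvalues on test modules are products of numbers $q^a+q^{-a}\neq0$. So they are not zero divisors, and separation will follow from (b) and the Ore condition. For the $d_{j,s}$, the Ore condition and invertibility on $V\otimes M$ are clear, because weight vectors only shift $s$.

Fix $m\ge3$ and a product $D$ of elements $D_{m,s}$. Following the idea of [18], consider
$$
\Pi(T)=\prod_{\varepsilon\in\{0,\pm\varepsilon_j\,:\,j\le m/2\}}\bigl(T-D(q^\varepsilon x)\bigr)=\sum_if_iT^i .
$$
By (c), the $f_i$ are central in $U_m$. The $j$-th factor of $D_{m,s}$ equals $(q^sx_j+q^{-s}x_j^{-1})(q^{-s}x_j+q^sx_j^{-1})$. Therefore $f_0$ divides, in the center of $U_m$, a product of elements $D_{m,s}$.

Tensoring with $V$ shifts highest weights of $U_m$ by the vectors $\varepsilon$ occurring in $\Pi$. Hence $\sum(1\otimes f_i)\Delta(D)^i=0$ on $V\otimes M$ for test modules $M$, and by (b) for all $M$. So $D$ is invertible on $V\otimes M$ whenever $f_0$ is invertible on $M$.

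All generators of $U_n$ commute with $D$, except $E_\alpha$ and $F_\alpha$ for the simple root $\alpha$ adjacent to the diagram of $U_m$. Let $g$ be one of these two. By the Serre relations, $g$ times a suitable monomial in the $K_j$ generates the vector representation under the adjoint action of $U_m$. So $g$ also shifts highest weights of $U_m$ by the vectors $\varepsilon$. Hence $\sum f_igD^i=0$, and $f_0g\in U_nD$. The Ore condition passes from generators to their sums and products, and from each family of denominators to products of these families.

Finally, (6) and (b) give
$$(Y-1)\prod_j(Y-qx_j^2)(Y-qx_j^{-2})=0.$$
The values of this polynomial at $-q$ and $-q^{-1}$ are $D_{n,0}$ and $D_{n,1}$, up to units of $\Lambda$. ∎

The elements (2) remain nonzero after specialization. By (a), $\hat U_q({\rm so}_n)$ is therefore a domain containing $U_q({\rm so}_n)$.

## III. THE ALGEBRA HOMOMORPHISM $U'_q({\rm so}_n)\to\hat U_q({\rm so}_n)$

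The main result is the following.

**Theorem 1.** *For every $n\ge2$ there is an algebra homomorphism $\psi_n:U'_q({\rm so}_n)\to\hat U_q({\rm so}_n)$ such that*
$$
\psi_n(I_{n-1})=\frac{\rm i}{q-q^{-1}}\,(q^{H_k}-q^{-H_k}),\qquad
\psi_n(I_j)=\psi_{n-2}(I_j)\quad(j\le n-3). \tag{7}
$$
*It is defined over $\Lambda$, and hence for every nonzero complex $q$ with $q^2\ne1$.*

The proof is completed in Section V. It rests on the following notion.

Let $M$ be a $U_n$-module and let $a_1,\dots,a_m:V\otimes M\to M$ be module maps. Omitting identity factors next to $u$, $\beta$ and $\sigma$, we put
$$
a_{ij}=a_i(1\otimes a_j),\qquad a_i^t=(1\otimes a_i)u:M\to V\otimes M,\qquad G_{ij}=a_{ij}u=a_ia_j^t .
$$
We call these maps an *$m$-frame of sign $\pm$* if

- (F1) $a_{ji}=a_{ij}\sigma$ for $i<j$;
- (F2) $a_{ii}\sigma=qa_{ii}-z\beta$;
- (F3) $X=\pm q^{-m}\tau_1\cdots\tau_m$, where $\tau_i=1-p^{-1}a_i^ta_i$.

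The $\tau_i$ are the quantum reflections. If $M$ has no $\Lambda$-torsion, then (F2) and (3) give $G_{ii}=1+p$.

Let $\mathbf a:V\otimes M\to M^m$ be the column $(a_i)$, and let $\mathbf a^t$ be the row $(a_i^t)$. Then $G=\mathbf a\mathbf a^t$. Let $S$ be the upper unitriangular matrix with $S_{ij}=p^{-1}G_{ij}$ for $i<j$. Expanding the product gives
$$
\tau_1\cdots\tau_m=1-p^{-1}\mathbf a^tS^{-1}\mathbf a. \tag{8}
$$

**Proposition 2.** *For any frame, the endomorphisms $B_i=v(zr)^{-1}G_{i,i+1}$ satisfy the relations* (1).

*Proof.* On $V^{\otimes3}$ let $\sigma_1=\sigma\otimes1$ and $\sigma_2=1\otimes\sigma$. Let $u_1=u\otimes1$ and $u_2=1\otimes u$. Naturality of the braiding gives $\sigma_1\sigma_2u_1=u_2$ and $\sigma_2\sigma_1u_2=u_1$. Write $a_{ijl}=a_i(1\otimes a_{jl})$.

Fix $i$ and put $j=i+1$. For $a:V\otimes M\to M$ define the commuting operations $\mathcal La=G_{ij}a$ and $\mathcal Ra=a(1\otimes G_{ij})$. Then $\mathcal La_l=a_{ijl}u_1$ and $\mathcal Ra_l=a_{lij}u_2$.

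If $l\ne i,j$, applying (F1) twice gives $\mathcal La_l=\mathcal Ra_l$. This proves the first relation in (1).

By (F2) and (3), $q\,a_{ll}\sigma^{-1}=a_{ll}+zr\beta$. Therefore
$$
\begin{aligned}
q\mathcal La_i&=q\,a_{iij}\sigma_2u_1=q\,a_{iij}\sigma_1^{-1}u_2=\mathcal Ra_i+zr\,a_j,\\
q\mathcal Ra_j&=q\,a_{ijj}\sigma_1u_2=q\,a_{ijj}\sigma_2^{-1}u_1=\mathcal La_j+zr\,a_i .
\end{aligned}
$$
It follows that $\mathcal L^2-(q+q^{-1})\mathcal L\mathcal R+\mathcal R^2$ multiplies both $a_i$ and $a_j$ by $-z^2r^2/q$. Insert this into $G_{i-1,i}=a_{i-1}(1\otimes a_i)u$ and $G_{j,j+1}=a_j(1\otimes a_{j+1})u$. Since $\mathcal L$ and $\mathcal R$ agree on $a_{i-1}$ and $a_{j+1}$, we obtain the second relation in (1). ∎

**Proposition 3.** *Let $(a_i)$ be an $m$-frame on $M$ and $(b_j)$ an $l$-frame on $N$. Then the maps $a_i\otimes1$, followed by the maps $\tilde b_j=(1\otimes b_j)(c_{V,M}\otimes1)$, form an $(m+l)$-frame on $M\otimes N$. Its sign is the product of the two signs. Within each group the $G_{ij}$ are the original ones, acting on the corresponding factor.*

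*Proof.* The maps $\sigma$, $u$, $\beta$ commute with the braiding past $M$. This gives (F1) and (F2) within each group, and the last assertion. The identity
$$c_{V,V\otimes M}=(1\otimes c_{V,M})(\sigma\otimes1)$$
and naturality with respect to $a_i$ give (F1) between the groups.

Write $c=c_{V,M}\otimes1$. Then $\tilde b_j^t=c^{-1}(1\otimes b_j^t)$ and $X_{M\otimes N}=(X_M\otimes1)\,c^{-1}(1\otimes X_N)\,c$. This gives (F3). ∎

## IV. FRAMES ON INDUCED REPRESENTATIONS

Let $n\ge2$ and $L=U_{n-2}\otimes\Lambda[K_k^{\pm1}]$. Let $P^+$ be the subalgebra generated by $L$ and all the $E_\alpha$, and $P^-$ the one generated by $L$ and all the $F_\alpha$. We grade them by the $\varepsilon_k$-coordinate of the weight.

An $L$-module $W$ becomes a $P^\pm$-module on which the elements of nonzero degree act by zero. Put ${\rm Ind}^\pm W=U_n\otimes_{P^\pm}W$. By the PBW theorem this is the tensor product of $W$ with a free graded $\Lambda$-module, and its degree zero part is $W$.

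The tensor identity $V\otimes{\rm Ind}^+W\simeq U_n\otimes_{P^+}(V\otimes W)$ gives a filtration with factors, starting from the submodule,
$$
{\rm Ind}^+(e_+\otimes W),\qquad{\rm Ind}^+(V'\otimes W),\qquad{\rm Ind}^+(e_-\otimes W). \tag{9}
$$
For ${\rm Ind}^-$ the vectors $e_+$ and $e_-$ are interchanged. We speak of the *middle* factor and the two *outer* factors.

Call $W$ *basic* if it is a test module for $U_{n-2}$ on which $K_k$ acts by a scalar in $\pm{\rm i}q^{n/2+\mathbf Z}$. Call $W$ *admissible* if it embeds into a product of basic modules. When inducing with sign $\pm$, let $x$ denote the operator $q^{n/2-1}K_k^{\pm1}$ on $W$.

**Proposition 4.** *Let* Ind *be either of* ${\rm Ind}^\pm$.

(i) *If $W$ is basic, then ${\rm Ind}\,W$ is completely reducible. Its vectors annihilated by the elements of nonzero degree in $P^\pm$ are exactly those of $W$. If two basic modules have distinct values of $K_k$ with ratio in $q^{\mathbf Z}$, the induced modules have no common central character. In particular, $V\otimes{\rm Ind}\,W$ is the direct sum of its three factors.*

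(ii) *If $W$ is admissible, then $Y$ preserves the filtration. It acts on the three factors, in the order* (9), *as $qx^2$, ${\rm Ind}(Y')$ and $qx^{-2}$.*

(iii) *Let $W$ be admissible, $W_1$ any $L$-module, and $Z$ a tensor power of $V$. A module map $Z\otimes{\rm Ind}\,W_1\to{\rm Ind}\,W$ is determined by its* leading part, *that is, by the composition $Z\otimes W_1\to{\rm Ind}\,W\to W$.*

*Proof.* We treat ${\rm Ind}^+$. For ${\rm Ind}^-$, use the opposite positive system.

Consider parameters $x$ and $\tilde x$ with $x_k\in\pm{\rm i}q^{\mathbf Z}$, $\tilde x_k\in q^{\mathbf Z}x_k$, and all other coordinates in $q^{\mathbf Z/2}$. Suppose their central characters agree. By (c), the multisets $\{x_j^2+x_j^{-2}\}$ and $\{\tilde x_j^2+\tilde x_j^{-2}\}$ agree. In each of them the $k$-th member is the only one not of the form $q^a+q^{-a}$. So the first $k-1$ coordinates agree up to order and inversion.

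The central element $\prod(x_j+x_j^{-1})$ now gives $\tilde x_k=x_k^{\pm1}$. Since $x_k^2\notin q^{\mathbf Z}$, we get $\tilde x_k=x_k$. Thus, for irreducible basic $W$, the module ${\rm Ind}\,W$ has no highest weight vector outside $W$, and all of (i) follows.

For basic $W$, statement (ii) follows from (i) and (6), because $\rho_j=\rho'_j$ for $j<k$. It passes to admissible $W$ by naturality.

For (iii), note that $Z\otimes{\rm Ind}\,W_1$ is spanned by $Z\otimes W_1$ and its images under elements of negative degree in $P^-$. If the leading part vanishes, the image of the map is therefore a submodule with zero projection to $W$. Map it to ${\rm Ind}\,W_\alpha$, where $W_\alpha$ is any of the basic modules into whose product $W$ embeds. By (i) its image there is zero. So the submodule is zero. ∎

Put $\chi=-{\rm i}q^{1-n/2}$. For a $U_{n-2}$-module $W$, let $\mathcal M(W)={\rm Ind}^+W$, where $K_k$ acts on $W$ by $\chi$. Then $x=-{\rm i}$. So, for admissible $W$, the operator $Y$ acts as $-q$ on both outer factors of $V\otimes\mathcal M(W)$.

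**Proposition 5.** *Suppose that the left regular module $W=\tilde U_{n-2}$ has an $(n-2)$-frame $(a_i')$ of sign $-$. Then $\mathcal M(W)$ has an $(n-2)$-frame of sign $-$ with $B_i=\mathcal M(B_i')$.*

*Proof.* By Proposition 1, the modules $W$, $V'\otimes W$ and $V'\otimes V'\otimes W$ are admissible $\tilde U_{n-2}$-modules.

*The Wall form.* By (8) and $p'=q^{-2}p$, condition (F3) for $W$ reads
$$
Y'+q^{-1}=qp^{-1}\,\mathbf a'^{\,t}S'^{-1}\mathbf a'. \tag{10}
$$
For every $\tilde U_{n-2}$-module $N$ we have ${\rm Hom}(V'\otimes W,N)={\rm Hom}(W,V'\otimes N)=V'\otimes N$. Hence $V'\otimes W$ is free of rank $n-2$, and $\mathbf a'$, $\mathbf a'^{\,t}$ are square matrices over $\tilde U_{n-2}$.

The left side of (10) is invertible. A one-sided inverse of a square matrix over $\tilde U_{n-2}$ is two-sided, because finite dimensional modules separate elements. So $\mathbf a'$ and $\mathbf a'^{\,t}$ are invertible, and
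$$
\mathbf a'(Y'+q^{-1})^{-1}\mathbf a'^{\,t}=q^{-1}pS'. \tag{11}
$$

*The maps $a_i$.* The operator $Y+q$ sends $V\otimes\mathcal M(W)$ into the second term of the filtration. Let pr be the projection of that term onto the middle factor, and define
$$
\pi=\mathcal M\bigl((Y'+q)^{-1}\bigr)\circ{\rm pr}\circ(Y+q):\ V\otimes\mathcal M(W)\to\mathcal M(V'\otimes W).
$$
The same formula defines $\pi$ for every admissible $\tilde U_{n-2}$-module, naturally in that module. The map $\pi$ kills $e_+\otimes W$, is the identity on $V'\otimes W$, and satisfies $\pi Y=\mathcal M(Y')\pi$.

Put $a_i=\mathcal M(a_i')\pi$ and $\pi_2=\pi(1\otimes\pi)$. By naturality,
$$a_{ij}=\mathcal M(a_{ij}')\pi_2,\qquad \pi_2Y_2=\mathcal M(Y_2')\pi_2.$$

*Leading parts.* By comparison of the eigenvalues of $K_k$, leading parts are supported on $\Lambda A\oplus(V'\otimes V')\oplus\Lambda\bar A$. The map $\pi_2$ is the identity on $V'\otimes V'\otimes W$ and vanishes on $\bar A\otimes W$. Put $h(y)=\pi_2(A\otimes y)$ for $y\in W$.

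Since $Y_1=-q$ on $\bar A\otimes W$, formulas (4) and (5) give
$$
Y_2(A\otimes y)=\sigma Y_1\sigma(A\otimes y)=-\sigma\bar A\otimes y,\qquad
\sigma\bar A\equiv q^{-1}A-zp^{-1}u'\pmod{\bar A}.
$$
Applying $\pi_2$, we get $(Y_2'+q^{-1})h=zp^{-1}u'$. By (11), the leading part of $a_{ij}$ on $A\otimes W$ is therefore
$$
a'_{ij}h=zp^{-1}a_i'(Y'+q^{-1})^{-1}a_j'^{\,t}=zq^{-1}S'_{ij}.
$$
On $V'\otimes V'\otimes W$ it is $a'_{ij}$, and on $\bar A\otimes W$ it is zero. By (4),
$$
G=\mathcal M(G'+zq^{-1}pS'). \tag{12}
$$
Thus $G_{ii}=1+p$, and $G_{ij}=q^2\mathcal M(G'_{ij})$ for $i<j$. Hence $S=\mathcal M(S')$ and $B_i=\mathcal M(B_i')$.

*Conditions* (F1) *and* (F2). By Proposition 4(iii) it suffices to compare leading parts, which we do using (5).

- On $V'\otimes V'$ the two conditions are those for $W$.
- On $A$ they read $zq^{-1}S'_{ji}=0$ for $i<j$, and $0=q\cdot zq^{-1}-z$.
- On $\bar A$ they read $0=zS'_{ij}-zp^{-1}q^2G'_{ij}$ for $i<j$, and $z-zp^{-1}(1+p)=-zp^{-1}$.

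All of these hold.

*Condition* (F3). We must show that $\Phi=Y+q-qp^{-1}\mathbf a^tS^{-1}\mathbf a$ vanishes. By (10) and (12),
$$
\mathbf a(Y+q)=\mathcal M\bigl((qp^{-1}G'+zS')S'^{-1}\mathbf a'\bigr)\pi=qp^{-1}GS^{-1}\mathbf a .
$$
So $\mathbf a\Phi=0$. Since $\mathbf a'$ is invertible, $\pi\Phi=0$.

Now map $W$ to any test module $W_\alpha$. The image of $Y+q$ lands in the middle summand of $V\otimes\mathcal M(W_\alpha)$. So do the images of the $a_i^t$. Indeed, by Proposition 4(i) there is no nonzero map from $\mathcal M(W)$ to an outer summand, since $K_k$ acts on the generating subspaces of these by $\chi q^{\pm1}\ne\chi$. The map $\pi$ is injective on the middle summand. Hence $\Phi$ vanishes after every such specialization, and $\Phi=0$. ∎

The two remaining reflections come from the opposite parabolic subalgebra. Let
$$
\mathcal O=\Lambda\bigl[w^{\pm1},\ (q^{2s}w^2-1)^{-1}\ (s\in\mathbf Z)\bigr].
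$$
Let $U_{n-2}$ act trivially on $\mathcal O$, and let $K_k$ act as multiplication by $q^{n/2-1}w^{-1}$. Put $\mathcal P={\rm Ind}^-\mathcal O$. The ring $\mathcal O$ acts on $\mathcal P$ by module endomorphisms, and $x=w$.

**Proposition 6.** *The module $\mathcal P$ has a $2$-frame of sign $+$ with $B_1=(w+w^{-1})/z$.*

*Proof.* Setting $w=\omega\in\pm{\rm i}q^{\mathbf Z}$ gives modules $\mathcal P_\omega$ induced from basic modules, and $\mathcal P$ embeds into their product. By Proposition 4(ii), $Y$ acts on the three factors of $V\otimes\mathcal P$ by $qw^2$, $p/q$ and $qw^{-2}$.

*The maps $a_1,a_2$.* The first factor is the image of the embedding $\iota:\mathcal P\to V\otimes\mathcal P$ given by $\iota f(w)=e_-\otimes f(qw)$. The last factor gives a map $b_\downarrow:V\otimes\mathcal P\to\mathcal P$ with $b_\downarrow(e_+\otimes f(w))=f(qw)$.

The operator $T=(Y-p/q)(Y-qw^{-2})$ takes values in the image of $\iota$. It vanishes at $w=\pm{\rm i}$, because the filtration splits there and $qw^2=qw^{-2}$. The module $V\otimes\mathcal P$ and the factors of its filtration are free over $\mathcal O$. Hence $T$ is divisible by $w^2+1$, and we may define
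$$
b_\uparrow=\iota^{-1}\frac{T}{(w^2-w^{-2})(q^2w^2-1)},\qquad
a_1=b_\uparrow+b_\downarrow,\qquad
a_2=v\bigl(b_\uparrow w+b_\downarrow w^{-1}\bigr).
$$

The maps $b_\uparrow$ and $b_\downarrow$ induce maps from $V\otimes\mathcal P_\omega$ to $\mathcal P_{q\omega}$ and $\mathcal P_{\omega/q}$, respectively. Each is an isomorphism on one outer summand and zero on the other two summands. It suffices to check the frame conditions on $\bigoplus_\omega\mathcal P_\omega$.

*Leading parts.* The leading parts of $b_\uparrow(1\otimes b_\uparrow)$ and $b_\downarrow(1\otimes b_\downarrow)$ are supported on $e_-\otimes e_-$ and $e_+\otimes e_+$, where $\sigma=q$. This gives at once the components of (F1) and (F2) that change $\omega$.

It remains to consider the maps
$$P=b_\uparrow(1\otimes b_\downarrow),\qquad Q=b_\downarrow(1\otimes b_\uparrow)$$
from $V\otimes V\otimes\mathcal P_\omega$ to $\mathcal P_\omega$. We regard their leading parts as functionals on $V\otimes V$. Put
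$$
\mu=\frac{\omega^2-p}{\omega^2-1},\qquad
\mu'=\frac{q^2\omega^2-p}{q^2\omega^2-1},\qquad
\gamma=\frac{qz(p-1)}{(\omega^2-1)(q^2\omega^2-1)},\qquad
\nu=\frac{p\omega^2-1}{\omega^2-1}.
$$
The definitions show that $P(\bar A)=\mu$, that $P$ vanishes on $A$ and on $V'\otimes V'$, and that $Q(A)=\mu'$.

The operator $X-q^{-2}$ kills the middle summand. So, by Schur's lemma, $\beta\,(1\otimes(X-q^{-2}))$ is a linear combination of $P$ and $Q$. On $e_-\otimes1$ we have $X=\omega^2/p$. On $V'\otimes1$ the leading part of $X$ is the identity, by the triangularity of $\Theta$. Evaluating on $A$, we find that the coefficient of $Q$ is $(q^2\omega^2-1)/(q^2p)$. Evaluating on $V'\otimes V'$, we then find
$$
Q|_{V'\otimes V'}=\frac{qzp}{q^2\omega^2-1}\,\beta',\qquad
Q(u')=\frac{(p-1)(p+q^2)}{q^2\omega^2-1}.
$$

Next, $QY_2=q^{-1}\omega^{-2}Q$ and $Y_2\sigma^{-1}A=\sigma Y_1A=\omega^2\bar A$. Also $\sigma^{-1}A=q^{-1}\bar A-zA+zu$ by (3). Together with (4), these give
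$$
q(\omega^4-1)Q(\bar A)=z\bigl((p-1)\mu'+Q(u')\bigr).
$$
Since $Q(\bar A)$ depends rationally on $\omega$, we obtain $Q(\bar A)=\gamma$, and then $Q(u)=\nu$.

*Conditions* (F1) *and* (F2). Consider functionals $F$ on $\Lambda A\oplus(V'\otimes V')\oplus\Lambda\bar A$ whose restriction to $V'\otimes V'$ is a multiple of $\beta'$. Such a functional is determined by the triple $(F(A),F(\bar A),F(u))$. By (5), $F\sigma$ is of the same kind, and its triple is
$$
\bigl(q^{-1}F(\bar A),\ \ qF(A)+zF(\bar A)-zp^{-1}F(u),\ \ r^{-1}F(u)\bigr). \tag{13}
$$
We have $P=(0,\mu,\mu)$, $Q=(\mu',\gamma,\nu)$ and $\beta=(1,p^{-1},\delta)$. With $t=\omega+\omega^{-1}$, direct substitution gives
$$
\begin{gathered}
\mu+\omega^2\gamma=\mu',\qquad \mu+\gamma=q^2\mu'-qz,\qquad \mu+\nu=1+p,\\
\omega^{-1}\mu+\omega\nu=pt,\qquad \omega\mu+\omega^{-1}\nu=t .
\end{gathered}
$$
The first two identities imply $\omega^2\mu+\gamma=(q^2\omega^2+qz)\mu'-qz(\omega^2+1)$. So the components of the $a_{ij}$ that preserve $\omega$ are
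$$
\begin{aligned}
a_{11},\ a_{22}:&\quad P+Q=(\mu',\ q^2\mu'-qz,\ 1+p),\\
a_{12}:&\quad v(\omega^{-1}P+\omega Q)=v\,(\omega\mu',\ \omega^{-1}\mu',\ pt),\\
a_{21}:&\quad v^{-1}(\omega P+\omega^{-1}Q)=v^{-1}\bigl(\omega^{-1}\mu',\ q(q\omega\mu'+z\omega^{-1}\mu'-zt),\ t\bigr).
\end{aligned}
$$
Now (F1) and (F2) are read off from (13). The third entries give, with $t=w+w^{-1}$,
$$
G=\begin{pmatrix}1+p&vpt\\ v^{-1}t&1+p\end{pmatrix},\qquad
S=\begin{pmatrix}1&vt\\0&1\end{pmatrix},\qquad B_1=\frac tz .
$$

*Condition* (F3). We must show that $1-q^2X=p^{-1}\mathbf a^tS^{-1}\mathbf a$. Both sides vanish on the middle summands. By Proposition 4(i), both take values in the sum of the outer summands.

On an outer summand of $V\otimes\mathcal P_\omega$ put $\xi=q\omega$ (for $b_\uparrow$) or $\xi=q/\omega$ (for $b_\downarrow$). On this summand $qY=\xi^2$ and $a_2=v^{-1}\xi a_1$, and on its image $t=\xi+\xi^{-1}$.

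The two summands with the same image $\mathcal P_{\omega'}$ have $\xi=\omega'$ and $\xi=1/\omega'$, and these values differ. So $\mathbf a$ is injective on the sum of the outer summands, and we may check the identity after applying $\mathbf a$. It then becomes
$$
q\,\mathbf aY=(p-GS^{-1})\,\mathbf a=\begin{pmatrix}-1&vt\\-v^{-1}t&t^2-1\end{pmatrix}\mathbf a .
$$
This amounts to $\xi^2=t\xi-1$ and $\xi^3=(t^2-1)\xi-t$, both of which hold. ∎

## V. CONSTRUCTION OF THE HOMOMORPHISM

We first observe that frames can be localized. Let $M$ carry a frame, and let $\hat M=\hat U_n\otimes_{U_n}M$. Let $N$ be a $\hat U_n$-module and $Z$ a tensor power of $V$. Proposition 1 and the self-duality of $Z$ give
$$
{\rm Hom}(Z\otimes\hat M,N)={\rm Hom}(\hat M,Z\otimes N)={\rm Hom}(M,Z\otimes N)={\rm Hom}(Z\otimes M,N).
$$
So the $a_i$ extend uniquely to $\hat M$, and (F1)–(F3) persist. The same holds for $\tilde U_n$.

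*Proof of Theorem 1.* We show by induction that the left regular module $\hat U_n$ has an $n$-frame of sign $-$.

For $n=0$ there is nothing to prove. For $n=1$ take $a_1(e_0\otimes y)=y$. Then (F2) holds by our normalization of $u$, and $\tau_1=-q$ gives (F3).

Let $n\ge2$. Localize the frame on $\hat U_{n-2}$ to $W=\tilde U_{n-2}$. By Propositions 5, 6 and 3, the module $\mathcal M(W)\otimes\mathcal P$ has an $n$-frame of sign $-$.

By the PBW theorem, $\mathcal P\simeq P^+\otimes_L\mathcal O$ as a $P^+$-module. Two applications of the tensor identity give
$$
\mathcal M(W)\otimes\mathcal P\simeq U_n\otimes_{P^+}(W\otimes\mathcal P)\simeq U_n\otimes_L(W\otimes\mathcal O).
$$
On $W\otimes\mathcal O$ the element $K_k$ acts by $\chi q^{n/2-1}w^{-1}=-{\rm i}w^{-1}$. Under the substitution $w=-{\rm i}K_k^{-1}$, the elements $q^{2s}w^2-1$ become the $d_{k,-s}$, up to units. Thus $W\otimes\mathcal O$ is the left regular module of the localization of $L$ at all the elements inverted in $\hat U_n$. Consequently
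$$
\hat U_n\otimes_{U_n}(\mathcal M(W)\otimes\mathcal P)\simeq\hat U_n .
$$
Localizing the frame completes the induction.

Endomorphisms of the left regular module are right multiplications, and the relations (1) are unchanged when all products are reversed. By Proposition 2, the formula
$$
\psi_n(I_j)=B_j(1)
$$
therefore defines a homomorphism to $\hat U_n$. Propositions 3 and 5 give $\psi_n(I_j)=\psi_{n-2}(I_j)$ for $j\le n-3$. Propositions 3 and 6 give
$$\psi_n(I_{n-1})=\frac{w+w^{-1}}z=\frac{{\rm i}(K_k-K_k^{-1})}z.$$
Everything has been done over $\Lambda$, so we may specialize $v$. ∎

*Remark 1.* The algebra $U_q({\rm sl}_2)$ of [1] is the quotient of $U_q({\rm so}_4)$ by $K_1=K_2=q^H$ and $E_{\varepsilon_2-\varepsilon_1}=F_{\varepsilon_2-\varepsilon_1}=0$. Passing to this quotient and restricting $\psi_4$ to $I_1,I_2$, we get a homomorphism $U'_q({\rm so}_3)\to\hat U_q({\rm sl}_2)$. It has the same target and the same image of $I_1$ as the homomorphism of [1].

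*Remark 2.* For even $n\ge4$, some localization is unavoidable. The algebra $U_q({\rm so}_n)$ has a one-dimensional representation with all $K_j=-{\rm i}$. A homomorphism into $U_q({\rm so}_n)$ with the Cartan images (7) would give a scalar solution of (1) with $I_1=2/z$. But a scalar solution with $I_1\ne0$ has $I_1^2=(v-v^{-1})^{-2}$, which would force $q=1$.

## VI. FINITE DIMENSIONAL REPRESENTATIONS: $q$ IS NOT A ROOT OF UNITY

Let $n\geq3$, and write $[a]=(q^a-q^{-a})/z$ and $[a]_+=(q^a+q^{-a})/z$. Put $J_j=I_{n-1-2(k-j)}$ for $j=1,\dots,k$. These elements commute, and $\psi_n(J_j)={\rm i}[H_j]$ by (7). The *character* of a representation of $U'_q({\rm so}_n)$ is the joint spectrum of the $J_j$, with multiplicities. Let $m_\lambda(\mu)$ denote the multiplicity of the weight $\mu$ in the irreducible ${\rm so}_n$-module with highest weight $\lambda$.

We use the following results of [6] and [7, Section 5].

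1. Finite dimensional representations of $U'_q({\rm so}_n)$ are completely reducible. Each irreducible one is of the classical or of the nonclassical type.

2. The classical representations $R_\lambda$ are labelled by the dominant integral or half-integral weights $\lambda$. In $R_\lambda$ the joint eigenvalue $({\rm i}[\mu_j])_j$ has multiplicity $m_\lambda(\mu)$.

3. The nonclassical representations are labelled by a dominant $\lambda$ with positive half-integral coordinates and by one sign for each generator. Changing the sign of a generator changes the corresponding sign in the label. The eigenvalues of the $J_j$ have the form $\pm[a]_+$, $a\in\frac12+\mathbf Z$.

4. For $n=2k$, write the nonclassical representations as $R_{\lambda,\eta,\zeta}$, where $\eta\in\{\pm1\}^k$ belongs to $I_1,I_3,\dots$ and $\zeta\in\{\pm1\}^{k-1}$ belongs to $I_2,I_4,\dots$. Their characters do not depend on $\zeta$. The character of $\bigoplus_\zeta R_{\lambda,\eta,\zeta}$ consists of the points $(\eta_j[\mu_j]_+)_j$, each $\mu$ being counted $m_\lambda(\mu)$ times.

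5. Restriction from $n+1$ to $n$ follows the Gelfand–Tsetlin betweenness conditions and preserves the signs of the remaining generators.

Let $T_\lambda$ be the irreducible representation of $U_q({\rm so}_n)$ with highest weight $q^\lambda$. The elements (2) are invertible in it, so it extends to $\hat U_q({\rm so}_n)$.

For even $n$ there are also one-dimensional representations $\theta_\eta$, with $K_j\mapsto-{\rm i}\eta_j$ and $E_\alpha,F_\alpha\mapsto0$. Put $T_\lambda^\eta=T_\lambda\otimes\theta_\eta$. If $\lambda$ is half-integral, then the eigenvalues of the $K_j^2$, and the squares of the parameters for every $U_m$ in the chain, lie in $-q^{1+2\mathbf Z}$. The elements (2) are then again invertible, and $T_\lambda^\eta$ extends to $\hat U_q({\rm so}_n)$.

**Theorem 2.** *Let $q$ not be a root of unity.*

(a) *For every dominant $\lambda$, the representation $T_\lambda\circ\psi_n$ is irreducible and equivalent to $R_\lambda$.*

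(b) *Let $n=2k$, let $\lambda$ be half-integral, and let $\lambda^+$ be obtained from $\lambda$ by replacing $\lambda_1$ with $|\lambda_1|$. Then*
$$
T_\lambda^\eta\circ\psi_n\simeq\bigoplus_{\zeta\in\{\pm1\}^{k-1}}R_{\lambda^+,\eta,\zeta}.
$$

(c) *For even $n$, every irreducible finite dimensional representation of $U'_q({\rm so}_n)$ occurs in* (a) *or* (b). *For odd $n$, it occurs in* (a) *or in the restriction of a representation* (b) *of $U'_q({\rm so}_{n+1})$.*

(d) *The homomorphism $\psi_n$ is injective.*

*Proof.* Since $q$ is not a root of unity, the numbers ${\rm i}[a]$ with $a\in\frac12\mathbf Z$ and $\pm[a]_+$ with $a\in\{\frac12,\frac32,\dots\}$ are all distinct. By comparison of highest weights, the characters in items 2 and 4 are linearly independent.

The representation $T_\lambda\circ\psi_n$ has the character of $R_\lambda$. This proves (a).

In $T_\lambda^\eta\circ\psi_n$, the element $J_j$ acts on vectors of weight $\mu$ by $\eta_j[\mu_j]_+$. So this representation is a sum of $2^{k-1}$ representations of the form $R_{\lambda^+,\eta,\zeta}$. We must show that every $\zeta$ occurs.

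Let $g$ be a nonzero component of $\psi_n(I_{2j})$, of weight $\kappa$. Since $\hat U_q({\rm so}_n)$ is a domain, the relations (1) give
$$
\begin{aligned}
[H_l+\kappa_l]&=[H_l], && l\ne j,j+1,\\
[H_l+\kappa_l]^2-(q+q^{-1})[H_l+\kappa_l][H_l]+[H_l]^2&=1, && l=j,j+1.
\end{aligned}
$$
Hence $\kappa_j,\kappa_{j+1}=\pm1$, and the other coordinates of $\kappa$ vanish.

Consider the operator that acts on vectors of weight $\mu$ by $(-1)^{\mu_1+\dots+\mu_j-j/2}$. Conjugation by it changes the sign of $I_{2j}$ and fixes the other generators. So the set of $\zeta$ that occur is stable under all sign changes, which proves (b).

For even $n$, statement (c) follows from (a) and (b). For odd $n$, item 5 shows that a nonclassical representation with highest weight $\lambda$ occurs in the restriction of one whose highest weight is $\lambda$ extended by the coordinate $\frac12$.

Finally, $U'_q({\rm so}_n)$ embeds into $U_q({\rm sl}_n)$ [5, Theorem 3]. So its elements are separated by the tensor powers of the vector representation of $U_q({\rm sl}_n)$. These restrict to sums of classical representations [6, Section 4]. By (a), the kernel of $\psi_n$ annihilates all classical representations, and so it is zero. ∎

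## VII. TENSOR PRODUCTS OF REPRESENTATIONS

Following [1], for $R=T\circ\psi_n$ and $R'=T'\circ\psi_n$ we define
$$
R\otimes R'=(T\otimes T')\circ\psi_n ,
$$
provided that $T\otimes T'$ extends to $\hat U_q({\rm so}_n)$. For even $n$ and half-integral $\lambda$, write $R^\eta_\lambda=T^\eta_\lambda\circ\psi_n$. Let $N_{\lambda\mu}^\nu$ be the tensor product multiplicities of the Lie algebra ${\rm so}_n$.

**Proposition 7.** *For all $n\ge 3$ and all dominant $\lambda,\mu$,*
$$
R_\lambda\otimes R_\mu\simeq\bigoplus_\nu N_{\lambda\mu}^\nu R_\nu .
$$
*For even $n$ and half-integral $\mu$,*
$$
\begin{aligned}
R_\lambda\otimes R_\mu^\eta&\simeq\bigoplus_\nu N_{\lambda\mu}^\nu R^\eta_\nu &&(\lambda\text{ integral}),\\
R^{-\eta}_\lambda\otimes R_\mu^{\eta}&\simeq\bigoplus_\nu N_{\lambda\mu}^\nu R_\nu &&(\lambda\text{ half-integral}).
\end{aligned}
$$

*Proof.* We have $T_\lambda\otimes T_\mu\simeq\bigoplus N_{\lambda\mu}^\nu T_\nu$. Tensoring with $\theta_\eta$ gives the decomposition of $T_\lambda\otimes T^\eta_\mu$, in which all $\nu$ are half-integral when $\lambda$ is integral. The representation $T_\lambda^{-\eta}\otimes T_\mu^\eta$ has the same weights as $T_\lambda\otimes T_\mu$, and so is equivalent to it. In each case all summands extend to $\hat U_q({\rm so}_n)$. It remains to compose with $\psi_n$ and apply Theorem 2. ∎

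---

1. M. Havlíček, A. U. Klimyk and S. Pošta, *J. Math. Phys.* **40**, 2135 (1999); arXiv:math/9805048.
2. M. Havlíček, A. U. Klimyk and S. Pošta, *Representations of the $q$-deformed algebra $U'_q({\rm so}_4)$*, arXiv:math/0102036.
3. A. M. Gavrilik and A. U. Klimyk, *Lett. Math. Phys.* **21**, 215 (1991).
4. M. Noumi, *Adv. Math.* **123**, 16 (1996).
5. A. U. Klimyk, *Nonstandard $q$-deformation of the universal enveloping algebra $U({\rm so}_n)$*, arXiv:math/9911114.
6. N. Z. Iorgov and A. U. Klimyk, *Int. J. Math. Math. Sci.* **2005**, 225; arXiv:math/0702482.
7. H. Wenzl, *On representations of $U'_q\mathfrak{so}_n$*, arXiv:1805.06268.
8. G. E. Wall, *The structure of a unitary factor group*, *Publ. Math. IHÉS* **1** (1959).
9. M. Ugaglia, *Int. Math. Res. Not.* **1999**, 473.
10. G. I. Lehrer, H. Zhang and R. B. Zhang, *A quantum analogue of the first fundamental theorem of invariant theory*, arXiv:0908.1425.
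11. H. Wenzl, *Dualities for spin representations*, arXiv:2005.11299.
12. A. Mudrov, *Equivariant vector bundles over quantum spheres*, arXiv:1710.05690.
13. P. Etingof and A. Varchenko, *Commun. Math. Phys.* **205**, 19 (1999).
14. J. C. Jantzen, *Lectures on Quantum Groups*, AMS, Providence, 1996.
15. A. Klimyk and K. Schmüdgen, *Quantum Groups and Their Representations*, Springer, Berlin, 1997.
16. C. De Concini and V. G. Kac, *Representations of quantum groups at roots of 1*, *Progr. Math.* **92**, 471 (1990).
17. V. G. Drinfeld, *Leningrad Math. J.* **1**, 321 (1990).
18. B. Kostant, *J. Funct. Anal.* **20**, 257 (1975).
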